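\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Length}{\operatorname{Length}}
\newcommand{\Depth}{\operatorname{Depth}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\rest}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Length, GCH and complete irregular ultrafilters]{Length of Boolean algebras, GCH and complete irregular ultrafilters}
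\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35, 03E55; Secondary 03C20, 06E05}

\begin{document}

\begin{abstract}
From a supercompact cardinal $\kappa$ with a huge cardinal above it, we get a model of GCH with a $\kappa$-complete uniform ultrafilter on $\kappa^+$ which is not $(\kappa,\kappa^+)$-regular, and modulo which a product of strongly inaccessible cardinals has order type $\kappa^{++}$. So an irregular ultrafilter on a successor cardinal can be countably complete, and under GCH the length of an ultraproduct of Boolean algebras can drop below the ultraproduct of the lengths. The same example serves for depth and cellularity.
\end{abstract}

\maketitle

\section{Introduction}

Monk's book \cite{Mo} is the reference for cardinal invariants of Boolean algebras; those we need are recalled in Definition \ref{def:basic}. For an ultrafilter $D$ on a set $I$ and Boolean algebras $B_i$ $(i\in I)$, consider the inequality
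\[
(*)\qquad \Big|\prod_{i\in I}\Length(B_i)/D\Big|\le \Length\Big(\prod_{i\in I}B_i/D\Big).
\]
It holds for regular ultrafilters (see Peterson \cite{Pe}), hence for all ultrafilters in $L$ (Donder \cite{Do}). Magidor and Shelah \cite{MS} forced a counterexample, and Shelah and Spinas \cite{SS} treated further invariants. It is observed in \cite{MS} that every counterexample gives:
\begin{enumerate}
\item[$(**)$] the cardinals $\lambda_i=\Length(B_i)$ are weakly inaccessible for $D$-almost all $i$, and $\prod_i\lambda_i/D$ is $\rho^+$-like for some $\rho$.
\end{enumerate}
In the model of \cite{MS} the singular cardinal hypothesis fails, and the $\lambda_i$ are not strong limit cardinals. For strongly inaccessible $\lambda_i$, and so under GCH, a counterexample needs an index set larger than almost all the $\lambda_i$ (Proposition \ref{prop:BA}(2)). The ultrafilter must still give small ultraproducts below the $\lambda_i$. This leads to an older problem.

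Call a uniform ultrafilter on $\mu^+$ \emph{irregular} if it is not $(\mu,\mu^+)$-regular. Kanamori \cite{Ka} showed that this happens exactly when there is a least unbounded function and its values have cofinality $\mu$ almost everywhere. Irregular ultrafilters were obtained on $\omega_1$ by Laver and by Woodin (see \cite{FoH}), and on the successor of any given regular cardinal by Foreman, Magidor and Shelah \cite{FMS}. Foreman \cite{Fo} and Eskew and Hayut \cite{EH} obtained very small ultrapowers, on $\omega_2$ and on all the $\omega_n$ respectively. These results do not provide countably complete ultrafilters. The question whether an irregular ultrafilter on a successor cardinal can be countably complete, for instance $\kappa$-complete on the successor of a measurable $\kappa$, goes back to Kanamori's work \cite{Ka}. We know of no published answer.

We settle both problems, relative to large cardinals. With $\kappa$ supercompact and GCH, the successor of any prescribed regular $\mu\ge\kappa$ can carry a $\kappa$-complete irregular ultrafilter $D$ with $|\mu^{\mu^+}/D|=\mu^+$. For $\mu=\kappa$ the same model has a second such irregular ultrafilter, in whose ultrapower the true $\kappa^{++}$ is strongly inaccessible (Theorem \ref{thm:main}). This one violates $(*)$ (Conclusion \ref{con:main}), and its index set is as small as GCH allows.

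Several ideas in the proof come from earlier work. The collapse is Shioya's \cite{Sh}, and the lifting of the huge embedding follows Kunen \cite{Ku} and its later almost huge versions (see \cite{FoH}). The passage from $\mu^+$ down to $\mu$ is a form of the transfer method of Woodin and Foreman \cite{Fo}, also used in \cite{EH}. We replace Foreman's square sequence and layering on a club by one directed closed forcing, so that $\kappa$ stays supercompact. Diamond is used there to guess isomorphism types, in the spirit of \cite{HLS}. The last step adapts Woodin's way of altering a generic filter (see \cite{Cu}) so as to absorb $\kappa^{++}$ generators of an extender into a single ultrafilter on $\kappa^+$. The Boolean algebras are essentially those of \cite{MS}.

\section{The main result}

\begin{definition}\label{def:basic}
\begin{enumerate}
\item For a Boolean algebra $B$, the cardinals $\Length(B)$, $\Depth(B)$ and $c(B)$ are the suprema of the sizes of its linearly ordered, well ordered and pairwise disjoint subsets, respectively.
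\item A linear order is \emph{$\chi$-like} if it has size $\chi$ and its proper initial segments have size less than $\chi$.
\item A uniform ultrafilter $D$ on $\mu^+$ is \emph{$(\mu,\mu^+)$-regular} if there are $X_\gamma\in D$ $(\gamma<\mu^+)$ such that every point lies in $X_\gamma$ for fewer than $\mu$ indices $\gamma$. It is \emph{weakly normal} if every regressive function on $\mu^+$ is bounded on a set in $D$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:basic}
Let $\mu$ be regular, let $E=\{\xi<\mu^+:\cf\xi=\mu\}$, and let $D$ be a uniform ultrafilter on $\mu^+$.
\begin{enumerate}
\item If $D$ is weakly normal and $E\in D$, then $D$ is irregular. Indeed, suppose that the sets $X_\gamma$ witness regularity. For $\xi\in E$ choose $f(\xi)<\xi$ above all $\gamma<\xi$ with $\xi\in X_\gamma$. If $f\le\gamma$ on $Y\in D$, then $Y\cap E\cap X_\gamma\subseteq\gamma+1$, which is impossible.
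\item Always $|\mu^{\mu^+}/D|\ge\mu^+$. Indeed, if $e_\xi:\xi\to\mu$ is one-to-one, then the functions $\xi\mapsto e_\xi(\gamma)$, for $\gamma<\mu^+$, are eventually different.
\end{enumerate}
\end{remark}

\begin{theorem}\label{thm:main}
Assume {\rm GCH}. Let $\kappa$ be supercompact, let $\mu\ge\kappa$ be regular, and suppose that there is a huge cardinal above $\mu$. Then there is a generic extension in which {\rm GCH} holds, $\kappa$ is supercompact, $\mu$ is regular, and, for $E=\{\xi<\mu^+:\cf\xi=\mu\}$:
\begin{enumerate}
\item[$(\alpha)$] there is a $\kappa$-complete, uniform, weakly normal ultrafilter $D$ on $\mu^+$ with $E\in D$ and $|\mu^{\mu^+}/D|=\mu^+$;
\item[$(\beta)$] if $\mu=\kappa$, there are also a $\kappa$-complete, uniform, weakly normal ultrafilter $D'$ on $\kappa^+$ with $E\in D'$, and strongly inaccessible cardinals $\lambda_\xi<\kappa$, such that
\[
\prod_{\xi<\kappa^+}\lambda_\xi/D'\ \text{ has order type }\ \kappa^{++}.
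\]
\end{enumerate}
In particular, $D$ and $D'$ are irregular.
\end{theorem}

From now on ``inaccessible'' means strongly inaccessible. When conditions are functions, a larger function is a stronger condition, and two functions are \emph{compatible} if their union is a function. A forcing is \emph{$\chi$-closed} if chains of length less than $\chi$ have a common extension, and similarly for \emph{$\chi$-directed closed}.

\begin{definition}\label{def:layered}
Let $\mu$ be regular and uncountable, $\lambda=\mu^+$ and $\theta=\mu^{++}$. Let $\bT$ be a set of functions, $\langle Z_\beta:\beta<\theta\rangle$ an increasing sequence of sets, and $S\subseteq\theta$ a stationary set of ordinals of cofinality $\lambda$. Write $r|\beta=r\rest Z_\beta$ and $\bT_\beta=\{r\in\bT:\dom r\subseteq Z_\beta\}$. We say that $\bT$ is \emph{layered} by these data if:
\begin{enumerate}
\item[(a)] the union of fewer than $\mu$ pairwise compatible members of $\bT$ is in $\bT$ (so $\emptyset\in\bT$);
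\item[(b)] $|\bT|=\theta$, $\bT=\bigcup_{\beta<\theta}\bT_\beta$, and each $\bT_\beta$ has size at most $\lambda$;
\item[(c)] if $\alpha\in S$, then $\bT_\alpha=\bigcup_{\beta<\alpha}\bT_\beta$, and $r|\alpha\in\bT$ for every $r\in\bT$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Stage A produces a model $W$ in which a layered forcing $\bT$ adds a $W$-normal ultrafilter on $\mu^+$. Stage B adds a directed family of $\mu$-sequences of conditions of $\bT$ which meets every $\mu$-sequence of dense sets. It does so without adding subsets of $\mu^+$. Stages C and D turn this family into $D$ and $D'$.

We may assume that the supercompactness of $\kappa$ survives every $\kappa$-directed closed forcing which forces GCH. To arrange this, use Laver's iteration \cite{La}, but force at a stage only if the forcing guessed there also forces GCH. The iteration has size $\kappa$, so $\mu$ stays regular and the huge cardinal stays huge.

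This iteration preserves GCH, by induction on its length. Let $\delta$ be a limit of active stages. Below $\delta$ use the closure of the tails. If $\delta$ is singular, then some tail adds no $\cf(\delta)$-sequences, so $2^\delta=\delta^{\cf\delta}=\delta^+$. In the remaining cases count names. Laver's lifting argument is unchanged, since a sufficiently closed inner model agrees that the given forcing forces GCH.

\medskip
\noindent\textbf{Stage A: the collapse.}
Fix $j:V\to M$ with critical point $\lambda>\mu$, where $\theta=j(\lambda)$ and ${}^\theta M\subseteq M$. Both $\lambda$ and $\theta$ are Mahlo.

A \emph{cell} is a triple $(\alpha,\beta,\zeta)$ such that $\zeta<\alpha<\beta$, $\beta$ is inaccessible, and $\alpha$ is either $\mu$ or an inaccessible above $\mu$. Let $Z_\delta$ be the set of cells with $\beta<\delta$, and write $r|\delta=r\rest Z_\delta$. For inaccessible $\delta>\mu$, let $\bR_\delta$ be the set of functions $r$ such that:
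\begin{enumerate}
\item[(i)] $\dom r\subseteq Z_\delta$, $r(\alpha,\beta,\zeta)\in V_\beta$, and $r(\mu,\beta,0)<\mu$, whenever these are defined;
\item[(ii)] for each $\alpha$, fewer than $\alpha$ cells of $\dom r$ have first coordinate $\alpha$;
\item[(iii)] for each inaccessible $\rho\in(\mu,\delta]$, the first coordinates below $\rho$ of cells of $\dom r$ are bounded in $\rho$.
\end{enumerate}
Then $\bR_\delta\subseteq V_\delta$, and $\bR_\delta$ is closed under unions of fewer than $\mu$ pairwise compatible members. For inaccessible $\gamma\in(\mu,\delta)$ and $r\in\bR_\delta$ we have $r|\gamma\in\bR_\gamma\subseteq\bR_\delta$.

If $\delta$ is Mahlo, then $\bR_\delta$ is $\delta$-c.c. Indeed, given conditions $r_\gamma$ $(\gamma<\delta)$, Fodor's lemma makes $r_\gamma|\gamma$ constant on a stationary set of inaccessibles. If $\gamma<\gamma'$ are in this set and $r_\gamma\in V_{\gamma'}$, then $r_\gamma$ and $r_{\gamma'}$ are compatible. So $\bR_\delta$ forces $\delta=\mu^+$, and it preserves GCH.

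Let $\bP=\bR_\lambda$, so that $j(\bP)=\bR_\theta$. Let $G\subseteq\bP$ be generic and $V_1=V[G]$. Let $S$ be the set of inaccessibles in $(\lambda,\theta)$. In $V_1$ let $\bQ$ be the collapse consisting of the functions $q$ with $\dom q\subseteq S\times\lambda$, $|q|<\lambda$ and $q(\beta,\zeta)<\beta$. It is $\lambda$-directed closed and $\theta$-c.c. Let $H\subseteq\bQ$ be generic, $h=\bigcup H$ and $W=V_1[H]$.

In $W$ we have GCH, $\lambda=\mu^+$ and $\theta=\mu^{++}$. The set $S$ is stationary and its members have cofinality $\lambda$. Also $\diamondsuit_\lambda(E)$ holds, as $\bQ$ has a factor adding a Cohen subset of $\lambda$. By the preparation, $\kappa$ is supercompact in $V_1$ and in $W$.

For $r\in\bR_\theta$ define $r^G\in\bQ$ on the pairs $(\beta,\zeta)$ with $(\lambda,\beta,\zeta)\in\dom r$. If $r(\lambda,\beta,\zeta)$ is a $\bP$-name whose value under $G$ is an ordinal below $\beta$, then $r^G(\beta,\zeta)$ is this ordinal. Otherwise it is $0$. In $W$ put
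\[
\bT=\{r\in\bR_\theta: r|\lambda\in G\text{ and }r^G\subseteq h\}.
\]
For $\beta\in S$ let $x_\beta=(\mu,\beta,0)$. We call these the \emph{free} cells.

\begin{claim}\label{cl:quotient}
In $W$, the forcing $\bT$ is layered by $\langle Z_\beta:\beta<\theta\rangle$ and $S$. Moreover:
\begin{enumerate}
\item each $r\in\bT$ is defined on fewer than $\mu$ free cells, with values below $\mu$; overwriting $r$ by a function from fewer than $\mu$ free cells into $\mu$ gives a member of $\bT$;
\item if $K\subseteq\bT$ is generic over $W$, then $K$ is $\bR_\theta$-generic over $V$, $K\cap\bP=G$, and $W[K]=V[K]$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of the Claim.}
Every sequence in $W$ of fewer than $\mu$ elements of $V$ lies in $V$. This gives (1) and Definition \ref{def:layered}(a). Clauses (b) and (c) follow from $\bT_\alpha=\bT\cap\bR_\alpha\subseteq V_\alpha$ for $\alpha\in S$, together with (1).

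For (2) it is enough to check that $r\mapsto(r|\lambda,r^{\dot G})$ is a projection from $\bR_\theta$ to $\bP*\dot\bQ$, since $\bT$ is then the quotient forcing. The map preserves the order and the trivial condition. Suppose that $(p,\dot q)$ extends the image of $r$. By the $\lambda$-c.c., some $d\subseteq S\times\lambda$ in $V$ of size less than $\lambda$ is forced to contain $\dom\dot q$. For each $(\beta,\zeta)\in d$ choose a name in $V_\beta$ for an ordinal below $\beta$, forced to equal $\dot q(\beta,\zeta)$ if the latter is defined. Extend $p\cup r$ by putting this name in the cell $(\lambda,\beta,\zeta)$ whenever that cell is not in $\dom r$. The image of the resulting condition extends $(p,\dot q)$. \hfill$\square$

\begin{claim}\label{cl:name}
In $W$ there are functions $\varphi_\beta:\lambda\to\mu$ $(\beta\in S)$ and a $\bT$-name $\dot\cU$ such that the following is forced:
\begin{enumerate}
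\item $\dot\cU$ is an ultrafilter on $\cP(\lambda)^W$ which contains $E$ and all co-bounded sets;
\item every $f:\lambda\to\lambda$ in $W$ with $f(\xi)<\xi$ for all large $\xi$ is constant on a member of $\dot\cU$;
\item if the generic function has value $\zeta$ at $x_\beta$, then $\varphi_\beta^{-1}\{\zeta\}\in\dot\cU$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of the Claim.}
For $\beta\in S$ and $\xi<\lambda$ let $c_\beta(\xi)=\otp\{h(\beta,\zeta):\zeta<\xi\}$. Let $\varphi_\beta(\xi)=(\bigcup G)(\mu,c_\beta(\xi),0)$ if this triple is a cell, and $\varphi_\beta(\xi)=0$ otherwise.

Let $K\subseteq\bT$ be generic over $W$, and work in $V[K]$. By Claim \ref{cl:quotient}, $j$ lifts to $j:V_1\to M[K]$. As $\bR_\theta$ is $\theta$-c.c., $\theta$ is regular and $M[K]$ is closed under sequences of length less than $\theta$. For $\alpha\in S$ let $\bQ_\alpha=\{q\in\bQ:\dom q\subseteq\alpha\times\lambda\}$ and
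\[
m_\alpha=\big\{\big((j(\beta),\zeta),\,j(h(\beta,\zeta))\big):\beta\in S\cap\alpha,\ \zeta<\lambda\big\}.
\]
Then $m_\alpha\in j(\bQ_\alpha)$, and $j(q)\subseteq m_\alpha$ for all $q\in H\cap\bQ_\alpha$.

List the nice $\bQ$-names in $V_1$ for functions from $\lambda$ to $\lambda$ as $\langle\dot f_\gamma:\gamma<\theta\rangle$. Each is a $\bQ_\alpha$-name for some $\alpha\in S$. We choose increasing ordinals $\alpha_\gamma\in S$ and increasing conditions $q_\gamma\in j(\bQ_{\alpha_\gamma})$ such that $m_{\alpha_\gamma}\subseteq q_\gamma$ and $q_\gamma$ decides $j(\dot f_\gamma)(\lambda)$.

At step $\gamma$ take $\alpha_\gamma$ above the earlier ordinals, so that $\dot f_\gamma$ is a $\bQ_{\alpha_\gamma}$-name. If $\gamma'<\gamma$, then any point of $\dom m_{\alpha_\gamma}\cap\dom q_{\gamma'}$ lies in $\dom m_{\alpha_{\gamma'}}$. Hence $m_{\alpha_\gamma}\cup\bigcup_{\gamma'<\gamma}q_{\gamma'}$ is a condition in $j(\bQ_{\alpha_\gamma})$. Extend it there to decide $j(\dot f_\gamma)(\lambda)$.

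For $f=\dot f_\gamma^H$ let $\val(f)<\theta$ be the decided value. Suppose that $R\subseteq\lambda^{n+1}$ is in $V_1$, that $f_1,\dots,f_n\in W$, and that $R(\xi,f_1(\xi),\dots,f_n(\xi))$ holds for all $\xi$. Some $q\in H$ forces this about the chosen names, and $j(q)\subseteq q_\gamma$ for all large $\gamma$. Therefore
\begin{equation}\label{eq:val}
j(R)\big(\lambda,\val(f_1),\dots,\val(f_n)\big).
\end{equation}
In particular $\val(f)$ does not depend on the name.

Put $X\in\cU$ iff the characteristic function of $X$ has value $1$. By \eqref{eq:val}, $\cU$ is an ultrafilter on $\cP(\lambda)^W$, and a set $X\in V_1$ is in $\cU$ iff $\lambda\in j(X)$. Since $\cf\lambda=\mu$ in $M[K]$, we get (1). Again by \eqref{eq:val}, if $\val(f)=\zeta<\lambda$ then $f^{-1}\{\zeta\}\in\cU$, and $\val(f)<\lambda$ for $f$ as in (2). This gives (2).

Finally, $h(\beta,\cdot)$ maps $\lambda$ onto $\beta$. So for $\alpha>\beta$ the condition $m_\alpha$ forces $j(\dot c_\beta)(\lambda)=\otp(j[\beta])=\beta$, where $\dot c_\beta$ is the natural name. Thus $\val(c_\beta)=\beta$, and \eqref{eq:val} gives $\val(\varphi_\beta)=(\bigcup K)(x_\beta)$. This proves (3). \hfill$\square$

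\medskip
\noindent\textbf{Stage B: sequences of conditions.}
Work in $W$. Let $\Sigma$ be the set of functions from $\mu$ to $\bT$, and $\Sigma_\beta$ the set of functions from $\mu$ to $\bT_\beta$. Write $f\sqsubseteq g$ if $f(\nu)\subseteq g(\nu)$ for a club of $\nu<\mu$. Call $f,g$ \emph{compatible} if $f(\nu),g(\nu)$ are compatible for a club of $\nu$. For $\alpha\in S$, let $f|\alpha$ be the function $\nu\mapsto f(\nu)|\alpha$.

Let $A=\{g_\zeta:\zeta<\mu\}\subseteq\Sigma$ be pairwise compatible, with repetitions allowed. Put $(\nabla A)(\nu)=\bigcup_{\zeta<\nu}g_\zeta(\nu)$ if this is a function, and $(\nabla A)(\nu)=\emptyset$ otherwise. Taking diagonal intersections of clubs, we see that $\nabla A$ is a least upper bound of $A$ for $\sqsubseteq$. In the same way, $(\nabla A)|\alpha$ is a least upper bound of $\{g|\alpha:g\in A\}$.

Fix one-to-one enumerations $\langle r_\gamma:\gamma<\theta\rangle$ of $\bT$ and $\langle f_\gamma:\gamma<\theta\rangle$ of $\Sigma$. For $y\subseteq\theta$ write $\bT[y]=\{r_\gamma:\gamma\in y\}$ and $\Sigma[y]=\{f_\gamma:\gamma\in y\}$. We have $|\Sigma_\beta|\le\lambda$ for all $\beta$, and $\Sigma_\alpha=\bigcup_{\beta<\alpha}\Sigma_\beta$ for $\alpha\in S$. Hence
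\[
S^*=\{\alpha\in S:\bT_\alpha=\bT[\alpha]\text{ and }\Sigma_\alpha=\Sigma[\alpha]\}
\]
is the intersection of $S$ with a club. A \emph{filtration} of $\alpha\in S^*$ is an increasing continuous sequence $\langle y_\xi:\xi<\lambda\rangle$ of sets of size at most $\mu$, with union $\alpha$. Any two filtrations of $\alpha$ agree on a club.

A \emph{segment} is a pair $(\alpha,F)$, where $\alpha\in S^*$, the set $F\subseteq\Sigma_\alpha$ is nonempty and $\sqsubseteq$-downward closed in $\Sigma_\alpha$, and any $\mu$ members of $F$ have an upper bound in $F$. We call $\alpha$ its \emph{height}. A segment $(\alpha',F')$ \emph{extends} $(\alpha,F)$ if $\alpha\le\alpha'$ and $F=F'\cap\Sigma_\alpha$. In that case $f|\alpha\in F$ for all $f\in F'$.

The difficulty is that a short chain of generic segments need not have a generic extension. We therefore single out segments which follow instructions fixed in advance for all heights.

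A \emph{template} is a function $\tau$, defined on a set of ordinals $\varepsilon<\lambda$, with $\tau(\varepsilon):\mu\to\varepsilon$. If $y\subseteq\theta$ has order type $\varepsilon\in\dom\tau$, define $\tau[y]\in\Sigma$ by
\[
\tau[y](\nu)=r_\gamma,\quad\text{where $\gamma$ is the $\tau(\varepsilon)(\nu)$-th element of $y$.}
\]
For a segment $(\alpha,F)$ and $y\subseteq\alpha$, say that $\tau$ \emph{fits} $(y,F)$ if $\tau[y]$ is defined and:
\begin{enumerate}
\item[(F1)] for every $\beta\in S^*\cap y$, $\tau[y\cap\beta]$ is defined and equals $\tau[y]|\beta$;
\item[(F2)] $f\sqsubseteq\tau[y]$ for every $f\in F\cap\Sigma[y]$.
\end{enumerate}
Restricting to $\alpha$ in both clauses, we get:
\begin{enumerate}
\item[$(\dagger)$] if $(\alpha',F')$ extends $(\alpha,F)$, $\alpha\in y\subseteq\alpha'$, and $\tau$ fits $(y,F')$, then $\tau$ fits $(y\cap\alpha,F)$ and $\tau[y\cap\alpha]=\tau[y]|\alpha$.
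\end{enumerate}

\begin{claim}\label{cl:templates}
There are templates $\tau_\xi$ $(\xi\in E)$ with the following property. Let $(\alpha,F)$ be a segment, $\langle y_\xi:\xi<\lambda\rangle$ a filtration of $\alpha$, and $O_\nu$ $(\nu<\mu)$ dense subsets of $\bT_\alpha$. Then for stationarily many $\xi\in E$, the template $\tau_\xi$ fits $(y_\xi,F)$ and $\tau_\xi[y_\xi](\nu)\in O_\nu$ for all $\nu<\mu$.
\end{claim}

\noindent\emph{Proof of the Claim.}
Given such data, say that $\tau$ \emph{works for} $y$ if it fits $(y,F)$ and $\tau[y](\nu)\in O_\nu$ for all $\nu$. For all $\xi\in E$ in some club, $y=y_\xi$ has these properties:
\begin{itemize}
\item $F\cap\Sigma[y]\ne\emptyset$, and $f(\nu)\in\bT[y]$ for all $f\in\Sigma[y]$ and $\nu<\mu$;
\item $r|\beta\in\bT[y]$ for all $r\in\bT[y]$ and $\beta\in S^*\cap y$;
\item for each $\nu$, every $r\in\bT[y]$ has an extension in $O_\nu\cap\bT[y]$;
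\item $\bT[y]$ is closed under unions of fewer than $\mu$ pairwise compatible members.
\end{itemize}
The last property uses $\mu^{<\mu}=\mu$ and $\cf\xi=\mu$.

For such $y$ some template works. Indeed, all values of $u=\nabla(F\cap\Sigma[y])$ lie in $\bT[y]$, so we can choose $t(\nu)\in O_\nu\cap\bT[y]$ extending $u(\nu)$. For $\beta\in S^*\cap y$ we have $t(\nu)|\beta\in\bT[y]\cap\bT_\beta=\bT[y\cap\beta]$. The sets $y$ and $y\cap\beta$, for $\beta\in S^*\cap y$, have distinct order types. So there is a template $\tau$ with $\tau[y]=t$ and $\tau[y\cap\beta]=t|\beta$ for all these $\beta$, and it works for $y$.

Whether a given template works for $y$ depends only on the isomorphism type of the ordered set $y$ with the restrictions of the relations
\begin{gather*}
S^*,\qquad \{(\beta,\gamma,\gamma'):\beta\in S^*,\ r_\gamma|\beta=r_{\gamma'}\},\qquad \{\gamma:f_\gamma\in F\},\\
\{(\gamma,\gamma'):f_\gamma(\nu)\subseteq r_{\gamma'}\},\qquad \{\gamma:r_\gamma\in O_\nu\}\qquad(\nu<\mu).
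\end{gather*}
A structure on $\alpha$ in this language of size $\mu$ can be copied to $\lambda$ and coded by one subset of $\lambda$. So $\diamondsuit_\lambda(E)$ gives isomorphism types $\mathfrak a_\xi$ $(\xi\in E)$ such that, for any data as above, $y_\xi$ has type $\mathfrak a_\xi$ for stationarily many $\xi\in E$. Let $\tau_\xi$ be a template that works for the type $\mathfrak a_\xi$ if there is one, and the empty template otherwise. \hfill$\square$

\medskip
Fix these templates. A segment $(\alpha,F)$ is \emph{obedient} if for some, equivalently every, filtration of $\alpha$ there is a club $C\subseteq\lambda$ such that
\[
\xi\in C\cap E\ \text{ and }\ \tau_\xi\text{ fits }(y_\xi,F)\quad\Longrightarrow\quad\tau_\xi[y_\xi]\in F.
\]
By Claim \ref{cl:templates}:
\begin{enumerate}
\item[$(\ddagger)$] if $(\alpha,F)$ is obedient and $O_\nu$ $(\nu<\mu)$ are dense in $\bT_\alpha$, then some $f\in F$ has $f(\nu)\in O_\nu$ for all $\nu$.
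\end{enumerate}

\begin{claim}\label{cl:extension}
Let $\langle(\alpha_\zeta,F_\zeta):\zeta<\delta\rangle$ be a chain of obedient segments, where $0\le\delta<\lambda$. Let $\alpha\in S^*$ be above all the $\alpha_\zeta$, and let $g\in\Sigma_\alpha$ satisfy $g|\alpha_\zeta\in F_\zeta$ for all $\zeta$. Then the chain has an obedient extension $(\alpha,F)$ with $g\in F$.
\end{claim}

\noindent\emph{Proof of the Claim.}
Call $f\in\Sigma_\alpha$ \emph{permitted} if $f|\alpha_\zeta\in F_\zeta$ for all $\zeta<\delta$. If $A$ consists of at most $\mu$ pairwise compatible permitted functions, then $\nabla A$ is permitted. This is because $(\nabla A)|\alpha_\zeta$ is a least upper bound of at most $\mu$ members of $F_\zeta$. Every $k\in F_\zeta$ is permitted. It is also compatible with every permitted $f$, since a conflict between $k(\nu)$ and $f(\nu)$ could occur only inside $Z_{\alpha_\zeta}$.

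Fix a filtration $\langle y_\xi:\xi<\lambda\rangle$ of $\alpha$, and list $\bigcup_\zeta F_\zeta$ as $\{k_\xi:\xi<\lambda\}$. If $\delta=0$, let $k_\xi=g$. We build a $\sqsubseteq$-increasing sequence of permitted functions $g_\xi$ $(\xi<\lambda)$. At step $\xi$ let
\[
u_\xi=\nabla\big(\{g\}\cup\{g_\eta:\eta<\xi\}\big).
\]
If $\xi\in E$, and $\tau_\xi[y_\xi]$ is defined, permitted and above $u_\xi$, put $t_\xi=\tau_\xi[y_\xi]$. Otherwise put $t_\xi=u_\xi$. Let $g_\xi=\nabla\{t_\xi,k_\xi\}$.

Let $F$ be the set of $f\in\Sigma_\alpha$ with $f\sqsubseteq g_\xi$ for some $\xi$. Then $(\alpha,F)$ is a segment and $g\in F$. It extends each $(\alpha_\zeta,F_\zeta)$, since $F$ contains all the $k_\xi$ and consists of permitted functions.

Let $C_\zeta$ witness the obedience of $(\alpha_\zeta,F_\zeta)$ for the filtration $\langle y_\xi\cap\alpha_\zeta:\xi<\lambda\rangle$. For a club of $\xi$ we have $\xi\in C_\zeta$ and $\alpha_\zeta\in y_\xi$ for all $\zeta<\delta$, and $g_\eta\in\Sigma[y_\xi]$ for all $\eta<\xi$. Suppose that such a $\xi$ is in $E$ and that $\tau_\xi$ fits $(y_\xi,F)$. By (F2), $u_\xi\sqsubseteq\tau_\xi[y_\xi]$. By $(\dagger)$ and obedience,
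\[
\tau_\xi[y_\xi]|\alpha_\zeta=\tau_\xi[y_\xi\cap\alpha_\zeta]\in F_\zeta\qquad(\zeta<\delta),
\]
so $\tau_\xi[y_\xi]$ is permitted. Hence $\tau_\xi[y_\xi]=t_\xi\in F$. \hfill$\square$

\medskip
Let $\bS$ be the set of obedient segments, ordered by extension.

\begin{claim}\label{cl:distributive}
The forcing $\bS$ has size $\theta$, is $\lambda$-directed closed, and adds no $\lambda$-sequences of elements of $W$.
\end{claim}

\noindent\emph{Proof of the Claim.}
By Claim \ref{cl:extension}, with $g$ constantly $\emptyset$, the forcing is nonempty and $\lambda$-closed, and every condition has extensions of all larger heights in $S^*$. Two segments with a common extension are comparable, so $\bS$ is $\lambda$-directed closed. Its size is $\theta$, since $2^\lambda=\theta$.

Let $p\in\bS$, and let $\Delta_\xi$ $(\xi<\lambda)$ be dense open subsets of $\bS$. Take $\mathcal N\prec H(\chi)$ of size $\lambda$, for a large $\chi$, containing $p$, the $\Delta_\xi$ and the objects fixed above, such that
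\[
{}^\mu\mathcal N\subseteq\mathcal N\quad\text{and}\quad\alpha=\mathcal N\cap\theta\in S^*.
\]
This is possible because $\lambda^\mu=\lambda$ and $S^*$ is a stationary set of ordinals of cofinality $\lambda$. Fix a filtration $\langle y_\xi:\xi<\lambda\rangle$ of $\alpha$.

We build a chain of conditions $(\alpha_\xi,F_\xi)\in\Delta_\xi\cap\mathcal N$ extending $p$, with $\alpha_\xi>\sup y_\xi$. At step $\xi$ let $g=\tau_\xi[y_\xi]$, provided that $\xi\in E$, this function is defined, and its restriction to $\alpha_\eta$ is in $F_\eta$ for every $\eta<\xi$. Otherwise let $g$ be constantly $\emptyset$. The chain built so far, $y_\xi$ and $g$ all belong to $\mathcal N$. By Claim \ref{cl:extension} and elementarity we can choose $(\alpha_\xi,F_\xi)$ as required, with $g\in F_\xi$.

The $\alpha_\xi$ are cofinal in $\alpha$. With $F=\bigcup_\xi F_\xi$, the pair $(\alpha,F)$ is a segment extending the chain. It remains to see that it is obedient.

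Let $C_\eta$ witness the obedience of $(\alpha_\eta,F_\eta)$ for the filtration $\langle y_\xi\cap\alpha_\eta:\xi<\lambda\rangle$. For a club of $\xi$ we have $\xi\in C_\eta$ and $\alpha_\eta\in y_\xi$ for all $\eta<\xi$. Suppose that such a $\xi$ is in $E$ and that $\tau_\xi$ fits $(y_\xi,F)$. By $(\dagger)$, $\tau_\xi[y_\xi]|\alpha_\eta\in F_\eta$ for all $\eta<\xi$. So $\tau_\xi[y_\xi]$ was put into $F_\xi$ at step $\xi$. \hfill$\square$

\medskip
Let $W'$ be a generic extension of $W$ by $\bS$. This is the final model. By Claim \ref{cl:distributive} it has the same cardinals as $W$ and satisfies GCH. It is a $\kappa$-directed closed extension of $V$, so $\kappa$ is supercompact in $W'$.

Let $F^*\subseteq\Sigma$ be the union of the second coordinates of the generic segments. It is $\sqsubseteq$-directed, and:
\begin{enumerate}
\item[$(\star)$] for every sequence $\langle O_\nu:\nu<\mu\rangle\in W$ of dense subsets of $\bT$, some $f\in F^*$ has $f(\nu)\in O_\nu$ for all $\nu$.
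\end{enumerate}
Indeed, for all $\alpha\in S^*$ in some club, every $O_\nu\cap\bT_\alpha$ is dense in $\bT_\alpha$. Conditions of such a height are dense in $\bS$, and $(\ddagger)$ applies to them.

\medskip
\noindent\textbf{Stage C: the ultrafilters.}
We use elementary embeddings $i:W\to N$, definable in $W$, with $N$ transitive and $i\rest\kappa$ the identity, which come with an ordinal $\nu^*<i(\mu)$ such that:
\begin{enumerate}
\item[(I)] $\nu^*\in i(C)$ for every club $C\subseteq\mu$;
\item[(II)] every element of $N$ is $i(d)(a,\nu^*)$ for some $a<\nu^*$ and some function $d\in W$ with domain $\mu\times\mu$.
\end{enumerate}

\begin{claim}\label{cl:ultrafilter}
For such an embedding, the following hold in $W'$.
\begin{enumerate}
\item There is an $N$-generic filter on $i(\bT)$.
\item Every such filter $K$ gives a $\kappa$-complete, uniform, weakly normal ultrafilter $D_K$ on $\lambda$ with $E\in D_K$, and a map $v:{}^\lambda\mu\to i(\mu)$, such that for all $R\subseteq\mu^n$,
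\[
\{\xi:R(g_1(\xi),\dots,g_n(\xi))\}\in D_K\iff i(R)\big(v(g_1),\dots,v(g_n)\big).
\]
Moreover, $v(\varphi_\beta)=(\bigcup K)(i(x_\beta))$ for all $\beta\in S$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of the Claim.}
(1) By (I), the conditions $i(f)(\nu^*)$ for $f\in F^*$ form a directed set. Let $O\in N$ be dense open in $i(\bT)$. Write $O=i(d)(a,\nu^*)$, where all values of $d$ are dense open in $\bT$. As $\bT$ is $\mu$-closed, the sets $O_\nu=\bigcap_{b<\nu}d(b,\nu)$ are dense. If $f$ is given by $(\star)$, then $i(f)(\nu^*)\in O$, because $a<\nu^*$. So this directed set generates an $N$-generic filter.

(2) Let $\cU=i(\dot\cU)^K$, an ultrafilter on $\cP(i(\lambda))^N$, and put
\[
D_K=\{X\subseteq\lambda:i(X)\in\cU\}.
\]
Recall that $W$ and $W'$ have the same subsets of $\lambda$ and the same functions from $\lambda$ to $\lambda$. By Claim \ref{cl:name}(1), $D_K$ is a uniform ultrafilter in $W'$ which contains $E$.

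For $g:\lambda\to\mu$, Claim \ref{cl:name}(2) shows that $i(g)$ is constant on a member of $\cU$. Let $v(g)$ be this constant. The displayed equivalence follows, and the value of $v(\varphi_\beta)$ is given by Claim \ref{cl:name}(3). If $g:\lambda\to\rho$ with $\rho<\kappa$, then $v(g)<i(\rho)=\rho$, and $g$ is equal to $v(g)$ on a set in $D_K$. So $D_K$ is $\kappa$-complete.

By (II) and the regularity of $\lambda$, we have $i(\lambda)=\sup i[\lambda]$. If $g$ is regressive, then $i(g)$ is constant on a member of $\cU$, with value below $i(\gamma)$ for some $\gamma<\lambda$. Thus $g<\gamma$ on a set in $D_K$, and $D_K$ is weakly normal. \hfill$\square$

\medskip
We can now prove $(\alpha)$. In $W$ there is a $\kappa$-complete ultrafilter $U$ on $\mu$ which contains all clubs: derive it from a $\mu$-supercompactness embedding, using the supremum of the image of $\mu$. The ultrapower embedding $i$ by $U$ satisfies (I) and (II), with $\nu^*=[\mathrm{id}]_U$. Let $D=D_K$ for any $K$ as in Claim \ref{cl:ultrafilter}. Then $v$ embeds $\mu^\lambda/D$ into $i(\mu)$, and $|i(\mu)|\le2^\mu=\lambda$. By Remark \ref{rem:basic}(2), $|\mu^\lambda/D|=\lambda$.

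\medskip
\noindent\textbf{Stage D: absorbing an extender.}
Now let $\mu=\kappa$, so that $\lambda=\kappa^+$ and $\theta=\kappa^{++}$ in $W$ and in $W'$. We use the fact that $\theta$ was still inaccessible in $V_1$.

\begin{claim}\label{cl:extender}
There are $i:W\to N$ and $\nu^*$ as in Stage C such that $\theta<i(\kappa)$, $\theta$ is inaccessible in $N$, and $N$ is closed under $\kappa$-sequences in $W$.
\end{claim}

\noindent\emph{Proof of the Claim.}
In $V_1$ take $j_1:V_1\to M_1$ with critical point $\kappa$, $j_1(\kappa)>\theta$ and ${}^\theta M_1\subseteq M_1$. There are only $\lambda$ clubs $C\subseteq\kappa$, so the intersection of all the $j_1(C)$ is a club of $j_1(\kappa)$ in $M_1$. Choose $\nu^*>\theta$ of cofinality $\lambda$ in this intersection, and let
\[
X=\{j_1(d)(a,\nu^*):a<\nu^*,\ d\in V_1,\ \dom d=\kappa\times\kappa\}.
\]
A bijection $w:\kappa\to V_\kappa$ satisfies $w[\nu]=V_\nu$ on a club. So every element of $(V_{\nu^*})^{M_1}$ is $j_1(w)(a)$ for some $a<\nu^*$. In particular finitely many ordinals below $\nu^*$ can be coded by one, and hence $X\prec M_1$.

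The class $X$ is closed under $\kappa$-sequences. Indeed, if $a_\zeta<\nu^*$ for $\zeta<\kappa$, then $\langle a_\zeta:\zeta<\kappa\rangle\in(V_{\nu^*})^{M_1}\subseteq X$. Also, for any functions $d_\zeta$,
\[
\langle j_1(d_\zeta):\zeta<\kappa\rangle=j_1(\langle d_\zeta:\zeta<\kappa\rangle)\rest\kappa\in X.
\]
Let $N_1$ be the transitive collapse of $X$, and $i:V_1\to N_1$ the induced embedding. The collapse fixes all ordinals up to and including $\nu^*$. So $i$ satisfies (I) and (II) over $V_1$, $\theta<i(\kappa)$, and $\theta$ is inaccessible in $N_1$.

As $\bQ$ is $\kappa^+$-closed, $H$ meets the intersection of any $\kappa$ dense open sets from $V_1$. By (II), $i[H]$ generates an $N_1$-generic filter $H^*$ on $i(\bQ)$. So $i$ lifts to $i:W\to N=N_1[H^*]$. Property (II) persists by evaluating names, and (I) persists since $\bQ$ adds no subsets of $\kappa$. In $N_1$ the forcing $i(\bQ)$ is $i(\lambda)$-closed, so $\theta$ is inaccessible in $N$. Finally, every $\kappa$-sequence of ordinals in $W$ lies in $V_1$, hence in $N_1$. As $N$ satisfies choice, it is closed under $\kappa$-sequences in $W$. \hfill$\square$

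\medskip
Fix this embedding, and fix in $W$ a map $\sigma$ from $S$ onto $\theta+1$.

\begin{claim}\label{cl:surgery}
In $W'$ there is an $N$-generic $K\subseteq i(\bT)$ such that $(\bigcup K)(i(x_\beta))=\sigma(\beta)$ for all $\beta\in S$.
\end{claim}

\noindent\emph{Proof of the Claim.}
For functions $r$ and $s$, let $r[s]$ be the function with domain $\dom r$ which agrees with $s$ on $\dom r\cap\dom s$ and with $r$ elsewhere. Let $\mathcal M\in N$ be the set of functions of size at most $\kappa$ from a subset of $i(\{x_\beta:\beta\in S\})$ into $\theta+1$. By Claim \ref{cl:quotient}(1), $r[s]\in i(\bT)$ for all $r\in i(\bT)$ and $s\in\mathcal M$.

Let $s^*=\{(i(x_\beta),\sigma(\beta)):\beta\in S\}$, which is in $W$. We check that
\begin{equation}\label{eq:small}
s^*\rest\dom r\in\mathcal M\qquad\text{for every }r\in i(\bT).
\end{equation}
Write $r=i(d)(a,\nu^*)$ with $d:\kappa\times\kappa\to\bT$. If $i(x_\beta)\in\dom r$, then $x_\beta$ lies in the domain of some value of $d$. There are at most $\kappa$ such $\beta$, so \eqref{eq:small} follows from the closure of $N$.

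Let $K_0$ be an $N$-generic filter on $i(\bT)$, given by Claim \ref{cl:ultrafilter}(1). By \eqref{eq:small}, $\{r[s^*]:r\in K_0\}$ is a directed subset of $i(\bT)$. Let $K$ be the filter it generates. Each $i(x_\beta)$ is in the domain of a member of $K_0$, so $K$ has the required values. To prove genericity it is enough, again by \eqref{eq:small}, to show that for each dense open $O\in N$ the set
\[
O'=\{r\in i(\bT):r[s]\in O\text{ for all }s\in\mathcal M\},
\]
which belongs to $N$, is dense. Work in $N$, where $i(\kappa)$ is inaccessible and $i(\bT)$ is closed under unions of chains of length less than $i(\kappa)$.

First, every $r$ has an extension $r^+$ such that $r^+[s]\in O$ for all $s\in\mathcal M$ with $\dom s\subseteq\dom r$. There are fewer than $i(\kappa)$ such $s$, so we may treat them one at a time, taking unions at limits. Given the current condition $p\supseteq r$ and the next $s$, choose $p'\in O$ extending $p[s]$, and pass to $p''=p'[r\rest\dom s]$. Then $p\subseteq p''\in i(\bT)$ and $p''[s]=p'\in O$. Later extensions keep this property, as $O$ is open.

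Now, given $r^0$, build a continuous chain $\langle r^\zeta:\zeta\le\kappa^+\rangle$ with $r^{\zeta+1}=(r^\zeta)^+$, and let $r$ be its last element. If $s\in\mathcal M$, then $s'=s\rest\dom r$ has its domain inside $\dom r^\zeta$ for some $\zeta<\kappa^+$. Hence $r[s]=r[s']\supseteq r^{\zeta+1}[s']\in O$. So $r\in O'$. \hfill$\square$

\medskip
Let $D'=D_K$ for this $K$. By Claim \ref{cl:ultrafilter}, $v$ induces an order embedding of $\kappa^\lambda/D'$ into $i(\kappa)$, and $v(\varphi_\beta)=\sigma(\beta)$. So the range of $v$ contains $\theta+1$. Choose $\varphi:\lambda\to\kappa$ with $v(\varphi)=\theta$. Then $\prod_\xi\varphi(\xi)/D'$ has order type $\theta=\kappa^{++}$.

Since $\theta$ is inaccessible in $N$, Claim \ref{cl:ultrafilter}(2) shows that $\varphi(\xi)$ is inaccessible for $D'$-almost all $\xi$. Let $\lambda_\xi=\varphi(\xi)$ for these $\xi$, and let $\lambda_\xi$ be the least inaccessible for the others. This proves $(\beta)$. Irregularity follows from Remark \ref{rem:basic}(1).
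\end{proof}

\begin{remark}
\begin{enumerate}
\item Stage B uses only GCH, $\diamondsuit_\lambda(E)$ and the fact that $\bT$ is layered.
\item In $(\beta)$ the ultrapower by $D'$ is transitive, and the class of $\langle\lambda_\xi:\xi<\kappa^+\rangle$ is the ordinal $\kappa^{++}$. So this successor cardinal is strongly inaccessible in the ultrapower.
\end{enumerate}
\end{remark}

The proposition on Boolean algebras in \cite{MS} assumes that the $\lambda_i$ are larger than the index set, which is false here. Part (1) below uses countable completeness instead. Part (2) shows that this difference cannot be avoided.

\begin{proposition}\label{prop:BA}
Let $D$ be an ultrafilter on $I$, let $\lambda_i$ $(i\in I)$ be strongly inaccessible, and suppose that $L=\prod_i\lambda_i/D$ is $\rho^+$-like, where $\rho$ is infinite.
\begin{enumerate}
\item If $D$ is countably complete, there are Boolean algebras $B_i$ of size $\lambda_i$ such that, for $B=\prod_iB_i/D$,
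\[
\Length(B_i)=\Depth(B_i)=c(B_i)=\lambda_i,\qquad \Length(B)=\Depth(B)=c(B)=\rho.
\]
\item Let $\lambda^*$ be the least ordinal with $\{i:\lambda_i\le\lambda^*\}\in D$. Then $2^{\lambda^*}\le\rho$ and $|I|>\lambda^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For an infinite ordinal $\alpha$, let $A_\alpha$ be the algebra of subsets of $\alpha$ generated by the initial segments. Let $B_i$ be the free product of the $A_\alpha$ for $\omega\le\alpha<\lambda_i$. Its size and its three invariants are clearly $\lambda_i$.

By countable completeness and {\L}o\'s's theorem, $B$ is the free product of the algebras $A_{[f]}=\prod_iA_{f(i)}/D$, where $[f]\in L$ and $f$ has infinite values. Each $A_{[f]}$ has size $|\prod_if(i)/D|\le\rho$. If $\prod_if(i)/D$ has order type $\rho$, then $A_{[f]}$ has a well ordered subset and a pairwise disjoint subset of size $\rho$. So all three invariants of $B$ are at least $\rho$.

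For the converse take $\rho^+$ distinct elements of $B$. Each lies in the subalgebra generated by finitely many factors, and we may assume that these finite sets form a $\Delta$-system. Write each element as $\bigvee_{k<n}(a_k\wedge b_k)$. Here the $a_k$ are nonzero and partition unity in the algebra generated by the root, and the $b_k$ are generated by the other factors of that element.

The algebra generated by the root has size at most $\rho$. So after thinning we may assume that $n$, the $a_k$, and the sets $\{k:b_k=0\}$ and $\{k:b_k=1\}$ are the same for all our elements. As the elements are distinct, some $k$ lies in neither set. Below this $a_k$, any two of the elements are independent. Hence they are neither comparable nor disjoint.

(2) The ordinal $\lambda^*$ is a limit cardinal, and the constants $\alpha<\lambda^*$ represent elements of $L$. If they were cofinal in $L$, we would have $\rho^+=\cf\lambda^*\le\lambda^*\le|L|=\rho^+$, which is impossible. So some $f\in\prod_i\lambda_i$ is above all these constants modulo $D$.

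The map $X\mapsto\langle X\cap f(i):i\in I\rangle/D$ is one-to-one from $\cP(\lambda^*)$ into $\prod_i\cP(f(i))/D$. As $2^{|f(i)|}<\lambda_i$, this ultraproduct has the size of a proper initial segment of $L$. Thus $2^{\lambda^*}\le\rho$. If $|I|\le\lambda^*$, then $\rho^+=|L|\le(\lambda^*)^{|I|}\le2^{\lambda^*}$, a contradiction.
\end{proof}

Theorem \ref{thm:main}$(\beta)$ and Proposition \ref{prop:BA}(1) now give the following.

\begin{conclusion}\label{con:main}
Suppose that {\rm ZFC} is consistent with {\rm GCH} and a supercompact cardinal below a huge cardinal. Then it is consistent with {\rm GCH} that there are a supercompact cardinal $\kappa$, a $\kappa$-complete irregular ultrafilter $D$ on $\kappa^+$, and Boolean algebras $B_\xi$ of size less than $\kappa$, such that:
\begin{enumerate}
\item[(a)] $\big|\prod_{\xi<\kappa^+}\Length(B_\xi)/D\big|=\kappa^{++}$;
\item[(b)] $\Length\big(\prod_{\xi<\kappa^+}B_\xi/D\big)=\kappa^+$.
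\end{enumerate}
The same algebras satisfy {\rm (a)} and {\rm (b)} with depth or cellularity in place of length.
\end{conclusion}

\begin{remark}
\begin{enumerate}
\item We recall why a failure of $(*)$ gives $(**)$. Let $\rho$ be the length of the ultraproduct and $\lambda_i=\Length(B_i)$. An ultraproduct of chains is a chain. So for almost all $i$ the supremum $\lambda_i$ is not attained, and hence is an uncountable limit cardinal. For the same reason, every proper initial segment of $\prod_i\lambda_i/D$ has size at most $\rho$. This order is therefore $\rho^+$-like. Almost all $\lambda_i$ are regular, as otherwise $\prod_i\cf(\lambda_i)/D$ would give a cofinal subset of size at most $\rho$.
\item Under GCH these $\lambda_i$ are strongly inaccessible. By Proposition \ref{prop:BA}(2), both $|I|$ and the length of the ultraproduct are then at least $(\lambda^*)^+$. In Conclusion \ref{con:main} we have $\lambda^*=\kappa$: it is at most $\kappa$, and it is not smaller, by $\kappa$-completeness and (a). So both bounds are attained.
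\item We have not determined the consistency strength of either part of Theorem \ref{thm:main}, and do not claim that its hypothesis is optimal.
\end{enumerate}
\end{remark}

\end{document}
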